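\documentclass{amsart}
\title{A short proof of the uniqueness of Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Lsl}{\mathfrak{sl}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\aand}{\qquad\text{and}\qquad}

\begin{document}

\begin{abstract}
Let $\mathfrak{g}$ be a complex simple Lie algebra. Gautam, Wendlandt and Xu
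proved Drinfeld's assertion that the Lie bialgebra $\mathfrak{g}[u]$ has at
most one homogeneous quantization, and derived a presentation of any such
quantization. We give a shorter proof of their theorem, which uses only root
systems, complete reducibility and the classical Poincar\'e--Birkhoff--Witt
theorem. The generators come from splitting a finite-dimensional
$\mathfrak{g}$-module. The relations come from one observation: an element
with triangular coproduct has its leading term in $\mathfrak{h}[u]$, where
$\mathfrak{h}$ is a Cartan subalgebra, and so must vanish if it has a Weyl
group symmetry that does not occur in $\mathfrak{h}$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setlength{\parskip}{5pt}

\section{Introduction}\label{sec:intro}

\subsection{}\label{ssec:summary}
Let $\g$ be a finite-dimensional complex simple Lie algebra. Fix a
non-degenerate invariant symmetric form $(\cdot,\cdot)$ on $\g$, with Casimir
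tensor $\Omega\in\g\otimes\g$. The current algebra $\g[u]$, graded by
$\deg u=1$, is a Lie bialgebra with cobracket
\[
\delta(xu^n)=\sum_{a+b=n-1}[x\otimes 1,\Omega]\,u^av^b
\in(\g\otimes\g)[u,v]\cong\g[u]\otimes\g[u].
\]
Drinfeld stated in \cite[Thm.~2]{Dr} that $(\g[u],\delta)$ has exactly one
homogeneous quantization, in the sense of Section \ref{ssec:defn}, and named it
the Yangian of $\g$. A proof of uniqueness was supplied forty years later by
Gautam, Wendlandt and Xu \cite{GWX}. The purpose of this article is to give a
simpler, self-contained proof of their result.

\subsection{Main result}\label{ssec:main}
Choose a Cartan subalgebra $\h\subset\g$, a set of positive roots $R_+$, and
root vectors $x_\alpha$ with $(x_\alpha,x_{-\alpha})=1$. Write
$\square(y)=y\otimes1+1\otimes y$, and put
\[
\nu(h)=\frac12\sum_{\alpha\in R_+}\alpha(h)\,x_{-\alpha}x_\alpha\in U(\g)
\qquad\forall\;h\in\h.
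\]
We shall prove the following theorem, which is the main result of \cite{GWX}.

\begin{thm}
Every homogeneous quantization $\cH$ of $(\g[u],\delta)$ has a presentation,
as a graded $\C[\hbar]$-algebra, with generators $\iota(x)$ of degree $0$ and
$J(x)$ of degree $1$, for $x\in\g$, and the following relations.
\begin{enumerate}
\item\label{main-1} The maps $\iota$ and $J$ are linear and, for all
$x,y\in\g$,
\[
[\iota(x),\iota(y)]=\iota([x,y])\aand[\iota(x),J(y)]=J([x,y]).
\]
\item\label{main-2} When $\g\ncong\Lsl_2$: for all $h_1,h_2\in\h$,
\[
[J(h_1),J(h_2)]=\hbar^2\iota([\nu(h_2),\nu(h_1)]).
\]
\item\label{main-3} When $\g\cong\Lsl_2$: for a fixed $\Lsl_2$-triple $e,f,h$,
\[
[[J(e),J(f)],J(h)]=\hbar^2(\iota(f)J(e)-J(f)\iota(e))\iota(h).
\]
\end{enumerate}
On these generators, the coproduct is given by
\[
\Delta(\iota(x))=\square(\iota(x)),\qquad
\Delta(J(x))=\square(J(x))
+\frac\hbar2[\iota(x)\otimes1,(\iota\otimes\iota)(\Omega)].
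\]
In particular, any two homogeneous quantizations of $(\g[u],\delta)$ are
isomorphic as graded Hopf algebras over $\C[\hbar]$.
\end{thm}

In \eqref{main-2}, $\iota$ is extended multiplicatively to $U(\g)$. In
\eqref{main-3} the form is normalized by $(e,f)=1$, as in \cite{GWX}. Rescaling
the form amounts to rescaling $\hbar$, so for an arbitrary form one replaces
$\hbar$ by $\hbar/(e,f)$ in \eqref{main-3}.

\subsection{Outline of proof}\label{ssec:outline}
We keep the plan of \cite{GWX}: find the generators, check the relations, and
compare with a presentation of $\g[u]$. Each of these steps is simplified.

In \cite{GWX}, the map $J$ is obtained by solving for equivariance and for the
coproduct simultaneously, in a bicomplex, using theorems of Cartier and
Whitehead. In Section \ref{sec:gens} we first normalize the coproduct, by a
doubling identity for polynomials. The normalized lifts then form a
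finite-dimensional $\g$-module, and $J$ is a splitting of its projection to
$\g$.

The main simplification concerns the relations. In \cite{GWX}, the difference
between the two sides of each relation is first shown to be primitive by
computing its coproduct in full. For \eqref{main-2} this uses an identity for
$\Delta([\nu(h_1),\nu(h_2)])$ from \cite[\S4.4]{GNW}, and for \eqref{main-3} it
takes a four-step calculation. The primitive elements of $\cH$ are determined,
and two more calculations show that the differences vanish. We need none of
these results. It is enough to know that each difference is \emph{triangular},
that is, primitive modulo tensors whose first factor has negative weight.
Cocommutativity of $U(\g[u])$ then places its leading term in $\h[u]$, and the
action of one or two simple reflections shows that no such term can exist. This
is carried out in Section \ref{sec:rels}.

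Finally, the presentation of $\g[u]$ is deduced in \cite{GWX} from theorems on
the Yangian itself, due to Levendorskii \cite{Lev} and to Guay, Nakajima and
Wendlandt \cite[Thm.~2.13]{GNW}. In Section \ref{sec:current} we prove it
directly from the Jacobi identity. The three steps are assembled in Section
\ref{sec:unique}.

\subsection{Remarks}\label{ssec:remarks}
No result about Yangians is assumed. Besides the basic structure theory of
$\g$, we use two classical facts. The first is Weyl's theorem that
finite-dimensional $\g$-modules are completely reducible. The second is the
Poincar\'e--Birkhoff--Witt theorem in the following form: for any complex Lie
algebra $\mathfrak b$, symmetrization is an isomorphism of coalgebras
$\Sym(\mathfrak b)\to U(\mathfrak b)$. In particular, $\mathfrak b$ is the space
of primitive elements of $U(\mathfrak b)$.

As in \cite{GWX}, the existence of a quantization is not part of the theorem.
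The origins of the ingredients of our proof are discussed in Section
\ref{ssec:concluding}.

\section{The Lie algebra \texorpdfstring{$\g$}{g} and its current algebra}
\label{sec:current}

This section fixes notation and establishes the classical limit of Theorem
\ref{ssec:main}.

\subsection{Roots and reflections}\label{ssec:roots}
Let $R$ be the root system of $(\g,\h)$ and let $\{\alpha_i\}_{i\in\bfI}$ be the
simple roots. We write $\beta>0$ if $\beta$ is a non-empty sum of positive
roots. For $\alpha\in R$, the element $t_\alpha=[x_\alpha,x_{-\alpha}]$
satisfies $(t_\alpha,h)=\alpha(h)$ for all $h\in\h$. Set $t_i=t_{\alpha_i}$.

Let $\g_i\cong\Lsl_2$ be the span of $x_{\pm\alpha_i}$ and $t_i$, with Chevalley
generators $e_i,f_i$. On every locally finite $\g$-module there is an operator
\[
\tau_i=\exp(e_i)\exp(-f_i)\exp(e_i).
\]
These operators commute with module homomorphisms, and are algebra
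automorphisms when $\g$ acts on an algebra by derivations. On $\g$ itself,
$\tau_i$ preserves the form, restricts to the simple reflection $s_i$ on $\h$,
maps $\g_\alpha$ to $\g_{s_i\alpha}$, and sends $e_i\mapsto-f_i$ and
$f_i\mapsto-e_i$.

\subsection{The kernel of the bracket}\label{ssec:kernel}
The next lemma explains why relations between Cartan elements suffice.

\begin{lem}
The kernel of the bracket $\g\otimes\g\to\g$ is generated, as a $\g$-module, by
$\h\otimes\h$.
\end{lem}

\begin{proof}
Let $M$ be the quotient of $\g\otimes\g$ by the submodule generated by
$\h\otimes\h$, and let $b(x,y)$ be the class of $x\otimes y$. We must show that
the map $M\to\g$ induced by the bracket is injective.

For $h,h'\in\h$, acting by $x_\alpha$ on $b(h,h')=0$ gives
\[
\alpha(h)b(x_\alpha,h')+\alpha(h')b(h,x_\alpha)=0.
\]
Taking first $h=t_\alpha$ and then $h'=t_\alpha$, we find $m_\alpha\in M$ such
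that
\[
b(h,x_\alpha)=-b(x_\alpha,h)=\alpha(h)m_\alpha\qquad\forall\;h\in\h.
\]
Acting by $x_\alpha$ on the first of these equalities gives
$b(x_\alpha,x_\alpha)=0$. For a root $\beta\neq\pm\alpha$, choose $h$ with
$\alpha(h)=0$ and $\beta(h)=1$. Acting by $x_\beta$ on $b(h,x_\alpha)=0$ gives
$b(x_\beta,x_\alpha)=b(h,[x_\beta,x_\alpha])$.

The weight spaces of $M$ of non-zero weight are therefore spanned by the
vectors $m_\alpha$, which map to $x_\alpha$. Hence the kernel of $M\to\g$ has
only the weight zero, so it is a trivial module, and it is a direct summand of
$M$. If it were non-zero, there would be a non-zero invariant bilinear form on
$\g$ vanishing on $\h\times\h$. But every invariant form is a multiple of
$(\cdot,\cdot)$.
\end{proof}

\subsection{A presentation of \texorpdfstring{$\g[u]$}{g[u]}}
\label{ssec:presentation}
At $\hbar=0$, the relations \eqref{main-1}--\eqref{main-3} of Theorem
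\ref{ssec:main} involve only commutators. Let $\fa=\bigoplus_{n\geq0}\fa_n$ be
the graded Lie algebra over $\C$ which they define.

\begin{thm}
The homomorphism $\psi:\fa\to\g[u]$ given by $\iota(x)\mapsto x$ and
$J(x)\mapsto xu$ is an isomorphism.
\end{thm}

\begin{proof}
By \eqref{main-1}, we have $\fa_0=\iota(\g)$, $\fa_1=J(\g)$ and
$\fa_n=[\fa_1,\fa_{n-1}]$ for $n\geq2$. Thus $\psi$ is bijective in degrees $0$
and $1$. Let $n\geq2$, and assume that $\psi$ is bijective in all degrees $k<n$.
Denote the preimage of $xu^k$ by $x^{(k)}$, so that
$[x^{(k)},y^{(l)}]=[x,y]^{(k+l)}$ whenever $k+l<n$.

The map $x\otimes y\mapsto[x^{(1)},y^{(n-1)}]$ is a surjective $\g$-module
homomorphism $\g\otimes\g\to\fa_n$, and its composite with $\psi$ is
$x\otimes y\mapsto[x,y]u^n$. By Lemma \ref{ssec:kernel}, the induction will be
complete once we show that
\begin{equation}\label{eq:hh}
[\h^{(1)},\h^{(n-1)}]=0.
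\end{equation}
For $n=2$ this is relation \eqref{main-2}, or is trivial if $\g\cong\Lsl_2$. For
$n=3$ and $\g\cong\Lsl_2$ it is relation \eqref{main-3}.

In the remaining cases, set $A^\alpha_p=[x_\alpha^{(p)},x_{-\alpha}^{(n-p)}]$
for $\alpha\in R$ and $0<p<n$. If $p,r\geq1$ and $p+r<n$, then
$t_\alpha^{(n-r)}=[x_\alpha^{(p)},x_{-\alpha}^{(n-r-p)}]$, and the Jacobi
identity gives
\[
[h^{(r)},t_\alpha^{(n-r)}]=\alpha(h)(A^\alpha_{p+r}-A^\alpha_p)
\qquad\forall\;h\in\h.
\]
The case $r=1$ shows that $z_\alpha=A^\alpha_{p+1}-A^\alpha_p$ does not depend
on $p$. Consequently,
\begin{equation}\label{eq:z}
[h^{(r)},t_\alpha^{(n-r)}]=r\,\alpha(h)z_\alpha\qquad(1\leq r\leq n-2),
\end{equation}
and \eqref{eq:hh} will follow if every $z_\alpha$ is zero.

If $n\geq4$, take $h=t_\alpha$ in \eqref{eq:z} and add the instances $r=2$ and
$r=n-2$. The left-hand sides cancel, so $nz_\alpha=0$.

If $n=3$ and $\g\ncong\Lsl_2$, then each root $\alpha$ belongs to a triple of
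roots with $\alpha+\beta+\gamma=0$. Since $t_\alpha+t_\beta+t_\gamma=0$,
equation \eqref{eq:z} gives
$\alpha(h)z_\alpha+\beta(h)z_\beta+\gamma(h)z_\gamma=0$ for all $h$. As $\alpha$
and $\beta$ are linearly independent, $z_\alpha=z_\beta=z_\gamma$. On the other
hand, $[x_\beta,x_\gamma]=c\,x_{-\alpha}$, where
$c=(x_\alpha,[x_\beta,x_\gamma])$ is non-zero and invariant under cyclic
permutations of the triple. The Jacobi identity for
$x_\alpha^{(1)},x_\beta^{(1)},x_\gamma^{(1)}$ therefore reads
\[
A_1^\alpha+A_1^\beta+A_1^\gamma=0.
\]
The same holds for $-\alpha,-\beta,-\gamma$. Since
$z_\alpha=-A_1^{-\alpha}-A_1^\alpha$, adding the two identities yields
$z_\alpha+z_\beta+z_\gamma=0$. Hence $z_\alpha=0$.
\end{proof}

\section{Homogeneous quantization: the map \texorpdfstring{$J$}{J}}
\label{sec:gens}

In this section we recall what a homogeneous quantization is, and construct its
generators in Theorem \ref{ssec:J}.

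\subsection{Definition}\label{ssec:defn}
Give $\hbar$ degree $1$. An $\N$-graded Hopf algebra $\cH=\bigoplus_n\cH_n$ over
$\C[\hbar]$ is a \emph{homogeneous quantization} of $(\g[u],\delta)$ if it is
torsion free over $\C[\hbar]$, and there is an isomorphism of graded Hopf
algebras $\cH/\hbar\cH\cong U(\g[u])$ such that
\begin{equation}\label{eq:limit}
\hbar^{-1}\big(\Delta(y)-\Delta^{21}(y)\big)\equiv\delta(\bar y)\mod\hbar
\end{equation}
for each $y\in\cH$ whose reduction $\bar y\in U(\g[u])$ lies in $\g[u]$.

We fix such an $\cH$ from now on. Its tensor powers are taken over $\C[\hbar]$,
and are torsion free because $\C[\hbar]$ is a principal ideal domain. Reduction
modulo $\hbar$ is bijective in degree $0$, so we identify $\cH_0$ with the Hopf
algebra $U(\g)$. In particular, $\g$ acts on $\cH$ by commutators.

\subsection{Symmetric cocycles}\label{ssec:cocycle}
Call a tensor $\eta$ a \emph{cocycle} if
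\[
\eta\otimes1+(\Delta\otimes\Id)(\eta)=1\otimes\eta+(\Id\otimes\Delta)(\eta).
\]
Every element of $\g\otimes\g$ is a cocycle. By coassociativity, so is
$\Delta(y)-\square(y)$ for each $y\in\cH$.

\begin{lem}
If $\eta\in U(\g)\otimes U(\g)$ is a cocycle and $\eta=\eta^{21}$, then
$\eta=\Delta(\varphi)-\square(\varphi)$ for some $\varphi\in U(\g)$.
\end{lem}

\begin{proof}
Identify the coalgebra $U(\g)$ with the polynomial functions on $\g^*$, so that
$\Delta(\varphi)(a,b)=\varphi(a+b)$. The hypotheses become
\[
\eta(a,b)+\eta(a+b,c)=\eta(b,c)+\eta(a,b+c),\qquad\eta(a,b)=\eta(b,a),
\]
and we may assume that $\eta$ is homogeneous of total degree $d$. These
equations say that the operation $(a,s)*(b,t)=(a+b,s+t+\eta(a,b))$ on
$\g^*\times\C$ is associative and commutative. For $p=(a,0)$ and $q=(b,0)$, the
identity $(p*p)*(q*q)=(p*q)*(p*q)$ gives
\[
(2^d-2)\,\eta(a,b)=\eta(a+b,a+b)-\eta(a,a)-\eta(b,b).
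\]
If $d\neq1$, take $\varphi(a)=\eta(a,a)/(2^d-2)$. If $d=1$, the cocycle equation
at $b=c=0$ gives $\eta(a,0)=0$, so $\eta(a,b)=\eta(a,0)+\eta(b,0)=0$.
\end{proof}

\subsection{The generators}\label{ssec:J}

\begin{thm}
There is a $\g$-module homomorphism $J:\g\to\cH_1$ such that, for all $x\in\g$,
\begin{equation}\label{eq:DJ}
\overline{J(x)}=xu\aand
\Delta(J(x))=\square(J(x))+\frac\hbar2[x\otimes1,\Omega].
\end{equation}
Moreover, $\g$ and $J(\g)$ generate the $\C[\hbar]$-algebra $\cH$.
\end{thm}

\begin{proof}
Since $\Omega$ is invariant, the space
\[
E=\Big\{(x,y)\in\g\oplus\cH_1:\ \bar y=xu,\ \
\Delta(y)=\square(y)+\frac\hbar2[x\otimes1,\Omega]\Big\}
\]
is a $\g$-module. We claim that the projection $E\to\g$ is surjective. Given
$x\in\g$, let $y\in\cH_1$ be any lift of $xu$. As $xu$ is primitive, there is
$\eta\in U(\g)\otimes U(\g)$ with
\[
\Delta(y)-\square(y)=\frac\hbar2[x\otimes1,\Omega]+\hbar\eta.
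\]
Then $\eta$ is a cocycle. It is symmetric by \eqref{eq:limit}, because
$\delta(xu)=[x\otimes1,\Omega]$ is antisymmetric. With $\varphi$ as in Lemma
\ref{ssec:cocycle}, we have $(x,y-\hbar\varphi)\in E$, which proves the claim.

The kernel of $E\to\g$ consists of the pairs $(0,\hbar z)$ with $z\in U(\g)$
primitive, that is, with $z\in\g$. Hence $E$ is finite-dimensional, and the
projection has a $\g$-equivariant section $x\mapsto(x,J(x))$.

The last assertion holds modulo $\hbar$, since $\g$ and $\g u$ generate $\g[u]$.
It follows for $\cH$ by induction on the degree.
\end{proof}

\section{Homogeneous quantization: the relations}\label{sec:rels}

We now show that the map $J$ satisfies the relations of Theorem
\ref{ssec:main}. Both will follow from a single vanishing criterion.

\subsection{Statement}\label{ssec:rels}

\begin{thm}
Let $J$ be as in Theorem \ref{ssec:J}. Then
\begin{equation}\label{eq:rel2}
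[J(h_1),J(h_2)]=\hbar^2[\nu(h_2),\nu(h_1)]\qquad\forall\;h_1,h_2\in\h.
\end{equation}
If $\g\cong\Lsl_2$, then in addition
\begin{equation}\label{eq:rel3}
[[J(e),J(f)],J(h)]=\hbar^2(fJ(e)-J(f)e)h.
\end{equation}
\end{thm}

These are proved in Sections \ref{ssec:pf2} and \ref{ssec:pf3}, respectively.
We use the identities $[x,J(y)]=J([x,y])=[J(x),y]$ without comment.

\subsection{Triangular elements}\label{ssec:triangular}
By Theorem \ref{ssec:J}, the $\g$-module $\cH$ is locally finite. It is thus the
direct sum of its weight spaces $\cH^\beta$, and each $\tau_i$ is a
$\C[\hbar]$-algebra automorphism of $\cH$. Set
\[
\cN=\bigoplus_{\beta>0}\cH^{-\beta}\otimes\cH^\beta.
\]
This is a two-sided ideal in the algebra $(\cH^0\otimes\cH^0)\oplus\cN$. We call
an element $y$ of weight zero \emph{triangular} if
$\Delta(y)\equiv\square(y)$ modulo $\cN$. A commutator of triangular elements is
then triangular.

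\begin{prop}
A triangular element $y\in\cH$ is zero under either of the following
conditions:
\begin{enumerate}
\item[(a)] $\tau_i(y)=\tau_j(y)=-y$ for two distinct indices $i,j\in\bfI$;
\item[(b)] $\tau_i(y)=y$ for all $i\in\bfI$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $y\neq0$. Since $\cN$ is a direct summand of the torsion free
module $\cH\otimes\cH$, dividing $y$ by the largest possible power of $\hbar$
preserves all the hypotheses. We may therefore assume that $\bar y\neq0$.

The tensor $\Delta(\bar y)-\square(\bar y)$ has components only in weights
$(-\beta,\beta)$ with $\beta>0$. As $U(\g[u])$ is cocommutative, this tensor
equals its flip, which has components only in weights $(\beta,-\beta)$. So it
is zero. Thus $\bar y$ is primitive of weight zero, that is, $\bar y\in\h[u]$.

On $\h[u]$, the operator $\tau_i$ acts as $s_i$. In case (a), we get
$\bar y\in t_i\C[u]\cap t_j\C[u]=0$. In case (b), each $\alpha_i$ vanishes on
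the coefficients of $\bar y$, so again $\bar y=0$. This is a contradiction.
\end{proof}

\subsection{The linear map \texorpdfstring{$T$}{T}}\label{ssec:T}
For $h\in\h$, define $T(h)=J(h)-\hbar\nu(h)\in\cH^0$.

\begin{lem}
Let $h\in\h$ and $i\in\bfI$. Then:
\begin{enumerate}
\item[(i)] $T(h)$ is triangular;
\item[(ii)] $\tau_i(T(h))\in T(s_ih)+\hbar U(\g_i)$;
\item[(iii)] if $\alpha_i(h)=0$, then $T(h)$ commutes with $\g_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r=\sum_{\alpha\in R_+}\alpha(h)x_{-\alpha}\otimes x_\alpha$. We have
$[h\otimes1,\Omega]=r^{21}-r$ and
$\Delta(\nu(h))=\square(\nu(h))+\frac12(r^{21}+r)$. Hence
$\Delta(T(h))=\square(T(h))-\hbar r$, which gives (i).

Parts (ii) and (iii) hold with $J$ in place of $T$, by equivariance, so we need
only consider $\nu$. Part (ii) follows because
$\tau_i(x_{-\alpha}x_\alpha)=x_{-s_i\alpha}x_{s_i\alpha}$ and $s_i$ permutes
$R_+\setminus\{\alpha_i\}$. For (iii), note that the spaces
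$\fu^\pm=\bigoplus_{\alpha\in R_+\setminus\{\alpha_i\}}\g_{\pm\alpha}$ are dual
$\g_i$-modules. If $\alpha_i(h)=0$, then $r$ is the element of
$\fu^-\otimes\fu^+\cong\End(\fu^+)$ corresponding to $\ad(h)$, which commutes
with $\g_i$. So $r$ is $\g_i$-invariant, and so is its image $2\nu(h)$ under
multiplication.
\end{proof}

\subsection{Proof of \texorpdfstring{\eqref{eq:rel2}}{(4.1)}}\label{ssec:pf2}
Let $i\neq j$, and consider the triangular element $y=[T(t_i),T(t_j)]$. Choose
$h\in t_j+\C t_i$ with $\alpha_i(h)=0$, so that $y=[T(t_i),T(h)]$. By Lemma
\ref{ssec:T}, $T(h)$ commutes with $U(\g_i)$ and is fixed by $\tau_i$, while
$\tau_i(T(t_i))\in-T(t_i)+\hbar U(\g_i)$. Hence $\tau_i(y)=-y$. Exchanging $i$
and $j$ gives $\tau_j(y)=-y$, so $y=0$ by Proposition \ref{ssec:triangular}(a).

It follows that $[T(h_1),T(h_2)]=0$ for all $h_1,h_2\in\h$. This is
\eqref{eq:rel2}: the cross terms cancel, because
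\[
[J(h_1),\nu(h_2)]=\frac12\sum_{\alpha\in R_+}\alpha(h_1)\alpha(h_2)
\big(x_{-\alpha}J(x_\alpha)-J(x_{-\alpha})x_\alpha\big)
\]
is symmetric in $h_1$ and $h_2$. \qed

\subsection{Proof of \texorpdfstring{\eqref{eq:rel3}}{(4.2)}}\label{ssec:pf3}
Let $\g=\Lsl_2$, with $\h=\C h$ and positive root vector $e$. Then
$\Omega=\frac12h\otimes h+e\otimes f+f\otimes e$, and $T:=T(h)=J(h)-\hbar fe$.
Put
\[
K=[J(e),J(f)],\qquad P=fJ(e)+J(f)e,\qquad D=fJ(e)-J(f)e.
\]
We must show that $y=[K,J(h)]-\hbar^2Dh$ is zero. The automorphism $\tau=\tau_i$
sends $e,f,h$ to $-f,-e,-h$. It therefore negates $K$, $J(h)$ and $h$, and also
$D$, since $D=J(e)f-eJ(f)$. Thus $\tau(y)=y$. By Proposition
\ref{ssec:triangular}(b), it remains to prove that $y$ is triangular. We do so
in two steps, using the elements
\[
X^+=J(e)+\frac\hbar2he,\qquad X^-=J(f)+\frac\hbar2fh,\qquad\xi=[X^+,X^-].
\]

\noindent\textbf{Step 1.} The element $[\xi,T]$ is triangular.

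We have $[e\otimes1,\Omega]=h\otimes e-e\otimes h$ and
$[f\otimes1,\Omega]=f\otimes h-h\otimes f$, so \eqref{eq:DJ} gives
\[
\Delta(X^+)=\square(X^+)+\hbar\,h\otimes e\aand
\Delta(X^-)=\square(X^-)+\hbar\,f\otimes h.
\]
Taking the commutator and discarding the terms whose first factor has negative
weight, we obtain
\[
\Delta(\xi)\equiv\square(\xi)+\hbar\,[X^+,f]\otimes h
+\hbar\,h\otimes[e,X^-]\mod\cN.
\]
Here $[X^+,f]=[e,X^-]=T+\frac\hbar2h^2$, so the last two terms commute with
$\square(T)$. Since $\Delta(T)\equiv\square(T)$, we conclude that
$\Delta([\xi,T])\equiv\square([\xi,T])$.

\noindent\textbf{Step 2.} One has $[\xi,T]=y$.

To expand $\xi$, we use
\begin{gather*}
[J(e),fh]=hJ(h)-2fJ(e),\qquad[he,J(f)]=hJ(h)-2J(f)e,\\
[he,fh]=h^3-4hfe-4fe.
\end{gather*}
These give $\xi=K-\hbar P-\hbar^2fe+\hbar hT+\frac{\hbar^2}4h^3$. The last two
terms commute with $T=J(h)-\hbar fe$, and therefore
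\[
[\xi,T]=[K,J(h)]+\hbar\big([J(h),P]-[K,fe]\big)
+\hbar^2\big([P,fe]+[J(h),fe]\big).
\]
By the Leibniz rule,
\begin{align*}
[J(h),P]&=f[J(h),J(e)]+[J(h),J(f)]e=[K,fe],\\
[P,fe]&=J(f)he-fhJ(e)=-D(h+2),\\
[J(h),fe]&=2D.
\end{align*}
Hence $[\xi,T]=[K,J(h)]-\hbar^2Dh=y$. This proves \eqref{eq:rel3}, and with it
Theorem \ref{ssec:rels}. \qed

\section{Uniqueness}\label{sec:unique}

We now deduce the main theorem from Theorems \ref{ssec:presentation},
\ref{ssec:J} and \ref{ssec:rels}, and then relate the argument to earlier work.

\subsection{Proof of Theorem \ref{ssec:main}}\label{ssec:pf-main}
Let $\U$ be the graded $\C[\hbar]$-algebra defined by the generators and
relations of the theorem. By Theorems \ref{ssec:J} and \ref{ssec:rels}, there is
a surjective homomorphism of graded $\C[\hbar]$-algebras
\[
\Psi:\U\to\cH,\qquad\iota(x)\mapsto x,\quad J(x)\mapsto J(x).
\]
We have $\U/\hbar\U=U(\fa)$, and the reduction of $\Psi$ modulo $\hbar$ is the
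map $U(\fa)\to U(\g[u])$ induced by $\psi$. This map is injective by Theorem
\ref{ssec:presentation}. Suppose that $\ker\Psi\neq0$, and take a non-zero
homogeneous element of it of least degree. This element has the form $\hbar z$,
with $z$ homogeneous of smaller degree. Since $\cH$ is torsion free,
$z\in\ker\Psi$, a contradiction. So $\Psi$ is an isomorphism, and the coproduct
is as stated by \eqref{eq:DJ}.

If $\Psi':\U\to\cH'$ is the corresponding isomorphism for a second
quantization, then $\Psi'\circ\Psi^{-1}$ respects the coproducts on generators,
and hence everywhere. The counit and antipode are determined by the product and
coproduct, so $\Psi'\circ\Psi^{-1}$ is an isomorphism of graded Hopf algebras.
\qed

\subsection{Concluding remarks}\label{ssec:concluding}
The statements of Theorems \ref{ssec:presentation}, \ref{ssec:J} and
\ref{ssec:rels}, and the deduction in Section \ref{ssec:pf-main}, are taken
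from \cite{GWX}. The principle that the coproduct forces the relations goes back
to Drinfeld \cite[\S6]{DrQG}. Our contribution lies in the proofs of these three
theorems, which have the following antecedents.
\begin{enumerate}\setlength{\itemsep}{3pt}
\item Lemma \ref{ssec:kernel} is a variant of Kostant's result \cite{Kos} that
the kernel of $\wedge^2\g\to\g$ is spanned by wedges of commuting elements. The
degrees of the defining relations of $u\g[u]$ can be read off from the theorem
of Garland and Lepowsky \cite{GL}. Larsson \cite{Lar} gave an elementary proof,
using a Chevalley basis, that quadratic relations suffice when
$\g\ncong\Lsl_2$.

\item Lemma \ref{ssec:cocycle} is classical; see Lazard \cite{Laz} and Cartier
\cite{Car}. It is the case of Cartier's theorem used in \cite{GWX}, and doubling
is a standard device for trivializing symmetric cocycles.

\item The elements $T(h)$, $X^\pm$ and $\xi$ come from Drinfeld's loop
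presentation \cite{DrNew}, and $[\xi,T]=0$ is the degree three relation of
\cite{Lev}. Its equivalence with \eqref{eq:rel3} is known; see
\cite[\S A]{GRW}. For the Yangian, the content of Lemma \ref{ssec:T} is also
known \cite{GNW,Kod}, as is the triangular shape of the coproduct on the Cartan
generators \cite{Kn}. There the triangular shape is a consequence of the
definition of the Yangian, whereas here it is used to derive the relations.

\item Descent on powers of $\hbar$ is used in \cite[\S3.2]{GWX} to determine the
primitive elements of $\cH$. The closest relative of Proposition
\ref{ssec:triangular} known to us is in Lu's classification of twisted Yangians
\cite{Lu}. That paper uses cocommutativity to constrain reduced coproducts,
combines descent with the exclusion of weights and eigenvalues, and obtains a
presentation by Cartan commutators through a separation of weights. It concerns
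coideal subalgebras of the Yangian, and takes the presentation of Theorem
\ref{ssec:main} as its starting point.
\end{enumerate}

\end{document}
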